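\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\trans}[1]{\xrightarrow{#1}}
\newcommand{\multiset}[1]{\Lbag#1\Rbag}
\newcommand{\preset}[1]{{}^\bullet #1}
\newcommand{\postset}[1]{{#1}^\bullet}
\newcommand{\pre}{\mathit{pre}}
\newcommand{\post}{\mathit{post}}
\newcommand{\start}{\mathit{start}}
\newcommand{\fin}{\mathit{end}}
\newcommand{\cell}{\mathit{cell}}
\newcommand{\hd}{\mathit{at}}
\newcommand{\rd}{\mathit{read}}

\begin{document}
\title{A Simpler Analysis of\\ Immediate Observation Petri Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Simpler Analysis of Immediate Observation Petri Nets}
\institute{}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Esparza, Raskin, and Weil-Kennedy: correctness of immediate observation population protocols is \PSPACE-complete, and so are parameterized reachability, coverability, and liveness for the underlying Petri nets. The only combinatorial step is a stable matching between tokens and places. It shows that, in a net with $n$ places, all observations of any group of tokens can be redirected to at most $n$ members of the group. Consequently, if a set of markings depends only on token counts up to $k$, then its set of predecessors depends only on counts up to $3nk$. All four upper bounds follow from this fact. The same step also sharpens the original pruning and closure theorems.
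\end{abstract}

\section{Introduction}

This paper is about \emph{immediate observation Petri nets} (IO nets), in which a transition moves one token on condition that a second token is present in a prescribed place. We simplify the proof that their parameterized analysis problems are \PSPACE-complete.

IO nets come from population protocols, a model due to Angluin \textit{et al.}~\cite{AADFP06} in which anonymous finite-state agents meet in pairs and must come to agree on a property of their initial states. A protocol can be read as a Petri net whose tokens are the agents. It is correct if the agents agree on the right answer for each of the infinitely many inputs. Correctness is decidable, but Petri net reachability reduces to it~\cite{EGLM17}.

In the immediate observation protocols of~\cite{AAER07}, only one of the two agents in a meeting changes its state. The analysis of~\cite{EGMW18} placed their verification between \PSPACE\ and \textsf{EXPSPACE}. Esparza, Raskin, and Weil-Kennedy~\cite{ERW19} then proved that correctness is \PSPACE-complete. They proved the same for reachability, coverability, and liveness from \emph{cubes}, the sets of markings given by a lower and an upper bound on each place.

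Their upper bound, also presented in~\cite{EJRW21}, has four stages. First, the tokens of a firing sequence are sorted into bunches with a common origin and destination, and each bunch is pruned. Second, the pruned bunches are assembled into a small firing sequence. Third, the bunches are enlarged again, in two different ways for bounded and unbounded destinations, to build a cube around each predecessor of a cube. Finally, two norms of unions of cubes are tracked through Boolean operations.

In this paper we replace these stages by one lemma, applied once. Call it a \emph{duty} of a token to be observed at a certain step, and apply this rule for as long as possible:
\begin{quote}
\emph{If two tokens have their last duties at the same place, cancel the later one.}
\end{quote}
Afterwards at most one token per place has duties left, and these tokens can perform all cancelled duties by waiting. Each of them keeps the beginning of its own path, so the tokens need not share an origin or a destination, and no bunches are needed. From this lemma we derive in one paragraph the \emph{Threshold Theorem}: taking predecessors multiplies the largest relevant token count by at most $3n$, where $n$ is the number of places. Boolean operations do not increase that count, so no norms are needed either. The results of~\cite{ERW19} follow as Theorems~\ref{thm:cube} and~\ref{thm:main}.

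Several ingredients are borrowed. Following individual tokens, copying their paths, and letting one token wait and then follow another are all used in~\cite{ERW19}. Similar constructions for guarded protocols are known as flooding and evacuation~\cite{EK00,AJK16}. Truncated token counts appear in~\cite{AAER07,JV22,BGKMWW24}, and the expressions of Section~\ref{sec:cube} come from Weil-Kennedy's thesis~\cite{WK23}. The cancellation rule is an instance of the Gale--Shapley algorithm~\cite{GS62}, and an exercise in~\cite[Chapter~1]{KT06} uses that algorithm in a similar way to cut short the schedules of ships. To our knowledge, its application to IO nets is new. The lower bounds, included for completeness, adapt constructions of~\cite{ERW19,JV22}.

The proofs of the theorems use two outside facts: Savitch's theorem that $\textsf{NPSPACE}=\PSPACE$~\cite{Sav70}, and the \PSPACE-hardness of acceptance for deterministic linear bounded automata. The appendix, which they do not need, derives the pruning and closure theorems of~\cite{ERW19} with better bounds.

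\section{Preliminaries}

\paragraph{Multisets.} A \emph{multiset} on a set $E$ is a function $C\colon E\to\N$ with finite support. Its \emph{size} is $|C|=\sum_e C(e)$, and $\multiset{e_1,\ldots,e_m}$ is the multiset with the listed elements. Sums, differences, and comparisons are pointwise. The \emph{truncation} $C\wedge k$ is given by $(C\wedge k)(e)=\min\{C(e),k\}$.

\paragraph{Petri nets.} A \emph{net} has a set $P$ of $n\geq 1$ \emph{places} and a finite set $T$ of \emph{transitions}. Each transition $t$ comes with two multisets $\preset{t}$ and $\postset{t}$ on $P$. A \emph{marking} is a multiset on $P$, whose elements are called \emph{tokens}. If $\preset{t}\leq M$, then $M$ \emph{enables} $t$, and we write $M\trans{t}M-\preset{t}+\postset{t}$. A marking that enables no transition is a \emph{deadlock}.

\paragraph{Reachability, coverability, and liveness.} We extend the arrow to words $\sigma\in T^*$. A marking $M'$ is \emph{reachable} from $M$, written $M\trans{*}M'$, if $M\trans{\sigma}M'$ for some $\sigma$. It is \emph{coverable} from $M$ if some marking $M''\geq M'$ is reachable from $M$. A marking $M$ is \emph{live} if, for each transition $t$, every marking reachable from $M$ can reach one that enables $t$. For a set $X$ of markings, $\overline{X}$ is its complement, $\pre^*(X)$ is the set of markings that can reach $X$, and $\post^*(X)$ is the set of markings reachable from $X$.

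\section{Population Protocols and Parameterized Problems}

We use the definitions of~\cite{ERW19}. A \emph{protocol} is a net with $|\preset{t}|=|\postset{t}|=2$ for all $t$, together with a set of \emph{input places} and an \emph{output} in $\{0,1\}$ for each place. An \emph{input marking} has at least two tokens, all of them in input places. A \emph{$b$-consensus} is a marking whose tokens all lie in places with output $b$.

A \emph{run} is a finite or infinite sequence $M_0\trans{t_1}M_1\trans{t_2}\cdots$. A finite run is \emph{fair} if it ends in a deadlock. An infinite run is \emph{fair} if, whenever it visits a marking $M$ infinitely often, it takes every step $M\trans{t}M'$ infinitely often. A run \emph{converges to $b$} if, from one of its markings on, it contains only $b$-consensuses. The protocol \emph{computes} a predicate $\varphi$ if, for every input marking $M$, all fair runs from $M$ converge to $\varphi(M)$.

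\begin{definition}
For $L\colon P\to\N$ and $U\colon P\to\N\cup\{\infty\}$, the \emph{cube} $(L,U)$ is the set of markings $M$ with $L\leq M\leq U$. A \emph{counting constraint} is a finite list of cubes. It describes the predicate whose value is $1$ exactly on their union.
\end{definition}

Bounds are written in binary. We consider the following problems.
\begin{itemize}
\item \emph{Cube-reachability (cube-coverability)}: given a net and cubes $X,Y$, is some marking of $Y$ reachable (coverable) from some marking of $X$?
\item \emph{Cube-liveness}: given a net and a cube $X$, are all markings of $X$ live?
\item \emph{Correctness}: given a protocol and a counting constraint, does the protocol compute the predicate described by the constraint?
\end{itemize}

\section{Immediate Observation Petri Nets}
\label{sec:io}

\begin{definition}
A net is an \emph{IO net} if for every transition $t$ there are places $s,o,d$, possibly equal, with $\preset{t}=\multiset{s,o}$ and $\postset{t}=\multiset{d,o}$. We write $t=(s,o)\mapsto(d,o)$ and say that $t$ \emph{observes} $o$. An \emph{IO protocol} is a protocol whose net is an IO net.
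\end{definition}

Transitions of IO nets preserve the size of a marking. The basic problems are nevertheless hard, even for single markings.

\begin{theorem}[\cite{ERW19}]
\label{thm:hard}
For IO nets, reachability, coverability, and liveness are \PSPACE-hard.
\end{theorem}
\begin{proof}
We use the three-step simulation of~\cite{JV22}. Take a deterministic Turing machine with transition function $\delta$ and an input of length $m\geq2$, such that the head never leaves the cells $1,\ldots,m$. We may assume that the machine accepts by halting in a state $q_f$ without outgoing transitions, and that it enters $q_f$ only on cell $1$ and with an erased tape.

The places form $m+1$ \emph{groups}. The group of cell $j$ has a place $\cell[j,a]$ for each symbol $a$. The group of the head has places $\hd[j,q]$ and $\rd[j,q,a]$ for all cells $j$, states $q$, and symbols $a$. Whenever $\delta(q,a)=(q',a',e)$, where $e=\pm1$, and both $j$ and $j+e$ are cells, we add the transitions
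\begin{align*}
(\hd[j,q],\ \cell[j,a]) &\mapsto (\rd[j,q,a],\ \cell[j,a]),\\
(\cell[j,a],\ \rd[j,q,a]) &\mapsto (\cell[j,a'],\ \rd[j,q,a]) \qquad\text{(only if $a\neq a'$)},\\
(\rd[j,q,a],\ \cell[j,a']) &\mapsto (\hd[j+e,q'],\ \cell[j,a']).
\end{align*}
A configuration is encoded by one token per group, with the head token in a place $\hd[j,q]$. From this marking the net can only fire the listed transitions for the current $j,q,a$, in the listed order, and they lead to the encoding of the next configuration. Let $M_0$ and $M_f$ encode the initial and the accepting configuration, and let $f=\hd[1,q_f]$. The machine accepts iff $M_0\trans{*}M_f$, and also iff $\multiset{f}$ is coverable from $M_0$.

For liveness, add $(p,f)\mapsto(p',f)$ for all places $p,p'$. If the machine does not accept, these transitions are never enabled. If it accepts, the simulation inevitably marks $f$, and $f$ stays marked. From then on two other tokens can be moved anywhere, so any transition can be enabled. Hence $M_0$ is live iff the machine accepts.\qed
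\end{proof}

\section{The Threshold Theorem}

This section contains the only property of IO nets, besides preservation of size, that the upper bounds use.

\begin{definition}
A set $X$ of markings \emph{has threshold} $k\geq1$ if any two markings with the same truncation at $k$ are both in $X$ or both outside $X$.
\end{definition}

A set with threshold $k$ also has every larger threshold. Sets with threshold $k$ are closed under Boolean operations. A cube whose finite bounds are at most $c$ has threshold $c+1$.

\begin{theorem}[Threshold Theorem]
\label{thm:threshold}
In an IO net with $n$ places, if $X$ has threshold $k$, then $\pre^*(X)$ has threshold $3nk$.
\end{theorem}

\begin{example}
Preservation of size alone would not suffice. Take the net with the single transition $t$ given by $\preset{t}=\multiset{p,q}$ and $\postset{t}=\multiset{r,r}$. The set defined by $M(p)=M(q)=0$ has threshold $1$. Its set of predecessors is defined by $M(p)=M(q)$ and has no threshold.
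\end{example}

\subsection{Routes}

Fix a word $\sigma=t_1\cdots t_\ell$ of transitions, with $t_i=(s_i,o_i)\mapsto(d_i,o_i)$. We call $1,\ldots,\ell$ its \emph{steps}.

\begin{definition}
A \emph{route} is a sequence $x(0),\ldots,x(\ell)$ of places such that, for every step $i$, either $x(i-1)=x(i)$, or $x(i-1)=s_i$ and $x(i)=d_i$. It \emph{serves} step $i$ if $x(i-1)=x(i)=o_i$. A multiset $H$ of routes serves a step if one of its routes does. The markings $\start(H)$ and $\fin(H)$ are the multisets of first and last places of the routes of $H$.
\end{definition}

\begin{lemma}
\label{lem:routes}
\textup{(a)} If $M\trans{\sigma}M'$, then some multiset $H$ of routes serves all steps and has $\start(H)=M$ and $\fin(H)=M'$.

\noindent\textup{(b)} If $H$ serves all steps, then $\start(H)\trans{*}\fin(H)$.
\end{lemma}
\begin{proof}
(a) Give the tokens names. At step $i$ there are two distinct tokens in $s_i$ and $o_i$. Move the first to $d_i$ and leave all others where they are. The paths of the tokens are routes, and the second token serves step $i$.

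(b) Let one token follow each route. At step $i$, fire $t_i$ once for each token that changes its place. These firings are enabled, because the token that serves the step remains in $o_i$.\qed
\end{proof}

\subsection{Relieving Routes}

The next lemma says that $n$ routes can do the work of any number of routes.

\begin{lemma}[Relief Lemma]
\label{lem:relief}
For every multiset $B$ of routes there is a multiset $B'$ of at most $n$ routes such that
\begin{enumerate}
\item $B'$ serves every step that $B$ serves;
\item $\start(B')\leq\start(B)$; and
\item every route of $B'$ ends in a place where some route of $B$ ends.
\end{enumerate}
\end{lemma}
\begin{proof}
Treat copies of a route in $B$ as different routes. Assign each step $i$ served by $B$ to one route that serves it, and call $i$ a \emph{duty} of that route \emph{at} the place $o_i$. As long as two routes have their last remaining duties at the same place, cancel the later of these two duties. There are finitely many duties, so the process stops. It maintains the following invariant:
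\begin{quote}
$(*)$\ For every cancelled duty $i$, the last remaining duty of some route is at $o_i$ and earlier than $i$.
\end{quote}
Indeed, suppose that $j'$ is cancelled because of $j<j'$. All last duties other than $j'$ remain last duties. Moreover, $j$ witnesses $(*)$ for $j'$ and for every duty that $j'$ witnessed before.

When the process stops, the last remaining duties are at different places, so at most $n$ routes still have duties. Let $x$ be one of them, and let its last remaining duty be $j$, at the place $r$. Let $h\geq j$ be the latest duty at $r$, cancelled or not, and let $y$ be the route to which it was assigned. Since $x(j)=r=y(h)$, we can define a route $x'$ that follows $x$, waits in $r$, and then follows $y$:
\[
x'(i)=\begin{cases}
x(i) & \text{if } i\leq j,\\
r & \text{if } j\leq i\leq h,\\
y(i) & \text{if } h\leq i.
\end{cases}
\]
Let $B'$ consist of these routes $x'$, one for each $x$. Conditions 2 and 3 hold because $x'$ starts like $x$ and ends like $y$. Further, $x'$ serves the remaining duties of $x$ and all duties at $r$ that are later than $j$. By $(*)$, this accounts for every duty, which gives condition 1.\qed
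\end{proof}

\begin{example}
Let $t=(p,p)\mapsto(q,p)$, $u=(q,q)\mapsto(p,q)$, and $\sigma=t\,t\,u\,t$. The routes $x=pqqpp$, $y=ppqqq$, and $z=ppppq$ together serve all four steps, but no two of them do. Assign steps $1$ and $3$ to $y$, step $2$ to $z$, and step $4$ to $x$. The last duties of $z$ and $x$ are both at $p$, so duty $4$ is cancelled, and the process stops. We obtain $y'=y$ and $z'=ppppp$, which serve all steps.
\end{example}

\begin{remark}
View the duties as edges between routes and places. Let routes prefer later duties and places prefer earlier ones. Then the process is the algorithm of~\cite{GS62}, the last remaining duties form a matching, and $(*)$ says that this matching is stable.
\end{remark}

\subsection{Proof of the Threshold Theorem}

\begin{proof}[of Theorem~\ref{thm:threshold}]
Let $K=3nk$, let $M\trans{\sigma}M'\in X$, and let $R\wedge K=M\wedge K$. By symmetry it suffices to show $R\in\pre^*(X)$.

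Take $H$ from Lemma~\ref{lem:routes}(a), and split it as $H=A+B$ with $\fin(A)=M'\wedge k$. Every route of $B$ ends in a \emph{full} place, meaning one where $k$ routes of $A$ end. Take $B'$ from the Relief Lemma, and let $L=\start(A+B')$. We have $L\leq M$ and $|L|\leq nk+n<K$, and so $L\leq M\wedge K\leq R$. Consider a place $p$ with $R(p)>L(p)$. Since $L(p)<K$ and $R\wedge K=M\wedge K$, also $M(p)>L(p)\geq\start(A)(p)$. Hence some route of $B$ starts in $p$. Add $R(p)-L(p)$ copies of it to $A+B'$, and do so for every such $p$. The resulting multiset starts in $R$ and serves all steps, so by Lemma~\ref{lem:routes}(b) its final marking $R'$ is reachable from $R$. Its routes outside $A$ all end in full places. Therefore $R'\wedge k=M'\wedge k$, and $R'\in X$.\qed
\end{proof}

\section{Cube Problems Are \PSPACE-complete}
\label{sec:cube}

An \emph{expression} is a term built from cubes with union, intersection, complement, and $\pre^*$. It denotes a set of markings. All our problems reduce to the following one, whose complexity was determined in~\cite{WK23}.

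\begin{proposition}
\label{prop:expr}
Given an IO net and an expression, one can decide in polynomial space whether the set denoted by the expression is empty.
\end{proposition}
\begin{proof}
Let $c$ bound the finite constants of the expression, and let $d$ be the number of occurrences of $\pre^*$. By Theorem~\ref{thm:threshold} and structural induction, the set has threshold $K=(3n)^d(c+1)$. So if it contains a marking $M$, it contains $M\wedge K$. It therefore suffices to test the markings of size at most $nK$, each of which takes polynomially many bits.

We test membership recursively. Cubes and Boolean operations are immediate. To test $M\in\pre^*(X)$, go through all $M'$ with $|M'|=|M|$, and check whether $M'\in X$ and $M\trans{*}M'$. The latter can be checked nondeterministically while storing only the current marking, and hence in polynomial space by Savitch's theorem. Each level of the recursion stores one marking, and the depth is at most the length of the expression.\qed
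\end{proof}

\begin{theorem}
\label{thm:cube}
For IO nets, cube-reachability, cube-coverability, and cube-liveness are \PSPACE-complete.
\end{theorem}
\begin{proof}
Single markings are cubes, so Theorem~\ref{thm:hard} gives hardness. For the upper bounds we apply Proposition~\ref{prop:expr}. A cube $Y$ is reachable from $X$ iff $X\cap\pre^*(Y)\neq\emptyset$. A cube $(L,U)$ is coverable from $X$ iff $L\leq U$ and $X\cap\pre^*((L,\infty))\neq\emptyset$. All markings of $X$ are live iff
\[
X\cap\bigcup_{t\in T}\pre^*\Big(\,\overline{\pre^*((\preset{t},\infty))}\,\Big)=\emptyset. \tag*{$\square$}
\]
\end{proof}

\section{Application: Correctness of IO Protocols}

Fix an IO protocol. For $b\in\{0,1\}$, the set $C_b$ of $b$-consensuses is a cube. Define
\[
S_b=\overline{\pre^*\big(\overline{C_b}\big)}
\qquad\text{and}\qquad
F_b=\pre^*\Big(\,\overline{\pre^*(S_b)}\,\Big).
\]
The markings of $S_b$ are those that can reach only $b$-consensuses. We first recall the standard description of convergence in these terms (cf.~\cite{EGMW18,ERW19}).

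\begin{proposition}
\label{prop:fair}
All fair runs from $M$ converge to $b$ iff $M\notin F_b$.
\end{proposition}
\begin{proof}
The markings reachable from $M$ form a finite graph. The last marking of a finite fair run is a bottom strongly connected component of this graph. So is the set of markings that an infinite fair run visits infinitely often, since it is strongly connected and closed under steps. Every bottom component arises in one of these ways: walk to it, and then either stop at a deadlock or repeat a closed walk through all its edges.

Thus all fair runs converge to $b$ iff every bottom component lies in $C_b$. A marking of a bottom component reaches exactly that component. So the component lies in $C_b$ iff it lies in $\pre^*(S_b)$. Since every marking of the graph can reach a bottom component, this holds for all bottom components iff the whole graph lies in $\pre^*(S_b)$, that is, iff $M\notin F_b$.\qed
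\end{proof}

\begin{theorem}
\label{thm:main}
Correctness of IO protocols is \PSPACE-complete.
\end{theorem}
\begin{proof}
\emph{Membership.} Let $I_b$ be the set of input markings on which the given predicate has value $b$. It is a Boolean combination of cubes of polynomial size; in particular, the condition $|M|\geq2$ is the union of the cubes $(\multiset{p,q},\infty)$ over all $p,q\in P$. By Proposition~\ref{prop:fair}, the protocol is correct iff
\[
(I_0\cap F_0)\cup(I_1\cap F_1)=\emptyset,
\]
and Proposition~\ref{prop:expr} decides this in polynomial space.

\emph{Hardness.} Take the net from the proof of Theorem~\ref{thm:hard}, without the transitions added for liveness. As in~\cite{ERW19}, we let the net detect surplus tokens. Add a place $\top$ and, for all old places $p,p'$ in a common group (including $p=p'$), the transitions
\[
(p,p')\mapsto(\top,p')\qquad\text{and}\qquad(p,\top)\mapsto(\top,\top).
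\]
The input places are those marked by $M_0$. The place $f$ has output $0$, and all others have output $1$. We claim that this protocol computes the constant predicate $1$ iff the machine does not accept. This suffices, as \PSPACE\ is closed under complement.

Suppose that an input marking has two tokens in some place. Tokens leave their group only for $\top$, so every reachable marking marks $\top$ or has two tokens in one group. In both cases all tokens can be moved to $\top$, which gives a marking of $S_1$. By Proposition~\ref{prop:fair}, all fair runs from this input converge to $1$.

Every other input marking is at most $M_0$, and from it the new transitions are never enabled. If the machine does not accept, then $f$ cannot be marked from $M_0$, nor from any smaller marking, so all runs converge to $1$. If it accepts, then the run from $M_0$ ends in the deadlock $M_f$, which is not a $1$-consensus.\qed
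\end{proof}

\begin{remark}
In~\cite{EJRW21} the predicate $\varphi$ may be any quantifier-free Presburger formula. The proof covers this version too. The set $F_b$ has threshold $K=(3n)^3$. So it suffices to go through all $b$ and all $R\in F_b$ with at most $K$ tokens per place, and to ask whether some input marking $M$ satisfies $M\wedge K=R$ and $\varphi(M)=b$. This is a satisfiability question for an existential Presburger formula of polynomial size, and such questions are in \textsf{NP} (see~\cite{Haa18}).
\end{remark}

\section{Conclusion}

The \PSPACE\ upper bounds for IO nets rest on one fact: a group of tokens can be relieved by at most $n$ of its members, chosen by a stable matching. This bounds the growth of thresholds under $\pre^*$, and exhaustive search does the rest. We leave open whether the quadratic terms in the appendix can always be made linear.

\appendix
\section{Appendix: Pruning and Counting Sets}

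We derive the two structural theorems of~\cite{ERW19} from the Relief Lemma. There, both have the additive term $n^3$, and the first is also proved with $2n^2$. Fix an IO net with $n$ places.

\begin{corollary}[Pruning]
\label{cor:pruning}
If $M\trans{*}M'\geq L$, then there are $S\leq M$ and $S'\leq M'$ with $S\trans{*}S'\geq L$ and $|S|\leq|L|+n^2$.
\end{corollary}
\begin{proof}
Take $H$ from Lemma~\ref{lem:routes}(a), and write $H=A+\sum_{q\in P}B_q$, where $\fin(A)=L$ and all routes of $B_q$ end in $q$. Apply the Relief Lemma to each $B_q$, and let $H'=A+\sum_q B_q'$. Then $H'$ serves all steps and has at most $|L|+n^2$ routes. The routes of $B_q'$ end in $q$, and $\start(B_q')\leq\start(B_q)$ implies $|B_q'|\leq|B_q|$. So we can take $S=\start(H')$ and $S'=\fin(H')$.\qed
\end{proof}

For an upper bound $U$, let $\|U\|$ be the sum of its finite values. Since $\pre^*$ and $\post^*$ commute with unions, the next result extends to all counting constraints.

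\begin{corollary}[Closure]
For every cube $(L,U)$, the sets $\pre^*((L,U))$ and $\post^*((L,U))$ are finite unions of cubes $(L',U')$ with $|L'|\leq|L|+n^2$ and $\|U'\|\leq\|U\|$.
\end{corollary}
\begin{proof}
Reversing all transitions gives an IO net, so we only treat $\pre^*$. There are finitely many cubes with the stated bounds. It thus suffices, given $M\trans{*}M'\in(L,U)$, to find one that contains $M$ and lies in $\pre^*((L,U))$.

Use the notation of the previous proof, and call a route \emph{free} if it ends in a place $q$ with $U(q)=\infty$. Let $L'=\start(H')$. Let $U'(p)=\infty$ if a free route of $H$ starts in $p$, and $U'(p)=M(p)$ otherwise. Then $M\in(L',U')$ and $|L'|\leq|L|+n^2$. Also, $\|U'\|$ is at most the number of routes of $H$ that are not free, which is at most $\|U\|$.

Choose $D_q\leq B_q$ with $\start(B_q'+D_q)=\start(B_q)$, and let $D=\sum_q D_q$. Then $H'+D$ starts in $M$ and ends in $M'$. Given $R\in(L',U')$, add to $H'$, for each place $p$, exactly $R(p)-L'(p)$ routes that start in $p$. If $U'(p)=\infty$, use copies of a free route. Otherwise take them from $D$, which has $M(p)-L'(p)$ such routes. The result starts in $R$ and serves all steps. Its final marking is at least $L$, and it is at most $M'$ on the places where $U$ is finite. So $R\in\pre^*((L,U))$.\qed
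\end{proof}

\begin{remark}
If $U(q)\in\{L(q),\infty\}$ for all $q$, then $n^2$ can be replaced by $n$. In this case all routes outside $A$ are free, so one application of the Relief Lemma to all of them suffices. The multiset $D$ is not needed, since $L'(p)=M(p)$ whenever $U'(p)$ is finite.

This bound is optimal up to $1$. Consider the transitions $(p_i,p_i)\mapsto(p_{i+1},p_i)$ for $1\leq i<n$. They never empty a place, so exactly $n$ tokens in $p_1$ are needed to mark $p_n$. Hence for the cube $(\multiset{p_n},\infty)$ some $L'$ must have size $n=|L|+n-1$.
\end{remark}

\end{document}
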